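\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\medskip\noindent\textit{Step #1.}}

\begin{document}

\title{Hyperbolic development and the expected signature\\ at a random time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a universal factor, the radius of convergence of the expected signature of Brownian motion in $\RR^d$, $d\ge2$, at an arbitrary random time. The radius is infinite exactly when the time has all exponential moments, so it is finite at the exit time of every domain. The same criterion holds for Markovian rough paths with measurable coefficients. The proof reads the elapsed time off the hyperbolic development of the path.
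\end{abstract}

\section{Introduction}

A Brownian path $B$ in $\RR^d$ has iterated integrals of every order in the sense of Stratonovich. For $s\le t$, we set $X^0_{s,t}=1$ and
\begin{align*}
X^n_{s,t}=\int_{s<u_1<\cdots<u_n<t}\circ dB_{u_1}\otimes\cdots\otimes\circ dB_{u_n}\in(\RR^d)^{\otimes n}.
\end{align*}
The sequence $X_{s,t}=(X^n_{s,t})_{n\ge0}$ is the \textit{signature} of $B$ on $[s,t]$. We give $(\RR^d)^{\otimes n}$ the Euclidean inner product in which the tensors $e_{i_1}\otimes\cdots\otimes e_{i_n}$ are orthonormal, and write $|\cdot|$ for its norm.

Three standard properties hold at all times simultaneously, outside one null set (see \cite{FV10}). The norms $|X^n_{s,t}|$ decay faster than any geometric sequence, locally uniformly in $(s,t)$. Chen's identity $X_{s,t}=X_{s,u}\otimes X_{u,t}$ holds for $s\le u\le t$. Finally, for $\ell\in(\RR^d)^{\otimes n}$, we have the shuffle identity
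\begin{equation}\label{eq:shuffle}
\langle\ell,X^n_{s,t}\rangle^2=\sum_{\pi}\big\langle\pi(\ell\otimes\ell),X^{2n}_{s,t}\big\rangle,
\end{equation}
where $\pi$ runs over $\binom{2n}{n}$ permutations of the tensor factors.

By a \textit{random time} we mean any $[0,\infty)$-valued random variable on the same probability space as $B$. It need not be a stopping time.

\begin{defn}
The expected signature at a random time $\tau$ is the sequence $\Phi^n=\EE X^n_{0,\tau}$. Its radius of convergence, and the tail rate of $\tau$, are
\begin{align*}
R(\tau)=\Big(\limsup_{n\to\infty}|\Phi^n|^{1/n}\Big)^{-1},\qquad
\kappa(\tau)=\sup\big\{\alpha\ge0:\EE e^{\alpha\tau}<\infty\big\}.
\end{align*}
We set $R(\tau)=0$ if some $X^n_{0,\tau}$ is not integrable.
\end{defn}

\begin{rmk}
The projective and injective tensor norms are within a factor $d^{n/2}$ of $|\cdot|$. Whether $R(\tau)$ is zero, finite or infinite is therefore the same for all these norms.
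\end{rmk}

The expected signature plays the role of a moment generating function for random paths. Chevyrev and Lyons \cite{CL16} proved that it determines the law of the signature when its radius is infinite. They verified this condition for large classes of Gaussian and Markovian rough paths at deterministic times, which raised the problem of whether it also holds at random times, and at exit times in particular.

For the exit time of a bounded domain, the radius is positive. This was shown in \cite{LN15} for Brownian motion in smooth domains, and in \cite{CL16} for Markovian rough paths. Boedihardjo, Diehl, Mezzarobba and Ni \cite{BDMN21} then proved that it is finite for Brownian motion in the planar disc, by solving a system of partial differential equations explicitly. Li and Ni \cite{LN22} averaged that system over rotations, and obtained finiteness at every starting point of a bounded $\mathcal{C}^{2,\alpha}$ domain in dimensions $2\le d\le8$. To our knowledge this is the strongest finiteness result so far. It leaves open higher dimensions, irregular or unbounded domains, other random times and other diffusions.

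The regime of a positive but finite radius has received further attention recently, see \cite{LLN26}. The preprint \cite{Zha26}, which also considers Brownian exit times, obtains uniqueness of the law from a positive radius alone. We do not use these results, but they make it natural to ask when the radius is positive as well as when it is infinite.

We answer both questions for all random times. For a domain $D\subset\RR^d$, let $\mu(D)$ be the bottom of the spectrum of $-\Delta$ in $D$ with Dirichlet boundary conditions. The following theorem summarizes what we prove.

\begin{thm}\label{th:main}
Let $d\ge2$. For Brownian motion in $\RR^d$ and every random time $\tau$,
\begin{equation}\label{eq:main}
\tfrac12\,d^{-1/4}\sqrt{2\kappa(\tau)}\le R(\tau)\le7\,d^{-1/4}\sqrt{2\kappa(\tau)}.
\end{equation}
If $\tau$ is the exit time of a domain $D$, from any starting point in $D$, then $2\kappa(\tau)=\mu(D)$, so the radius is finite. If $D$ has finite volume, then
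\begin{equation}\label{eq:main_domain}
\bigg|\frac{\sqrt{\mu(D)}}{R(\tau)}-d^{1/4}\bigg|\le1.
\end{equation}
For Markovian rough paths with bounded, measurable and uniformly elliptic coefficients, \eqref{eq:main} holds with other constants, and the radius is again finite at every exit time.
\end{thm}

Thus the radius is positive if and only if $\tau$ has some exponential moment, and infinite if and only if it has all of them. The detailed statements are Theorems \ref{th:lower}, \ref{th:upper}, \ref{th:volume} and \ref{th:markov}.

Our tool is the development of the rescaled path onto hyperbolic space, introduced by Hambly and Lyons \cite{HL10}. Lyons and Xu \cite{LX17} wrote the end point of the development as an explicit series in the signature, and showed that its direction follows the most recent motion of the path. For a diffusion, this alignment pushes the developed path outwards at a linear rate in time, even when the Euclidean path is confined to a small set. Boedihardjo and Geng \cite{BG19} used that growth to bound the Brownian signature from below over a fixed interval, and the development is also the basis of \cite{BDMN21,LN22}. The new point here is to use it as a clock. An infinite radius forces the end point of the development to have moments at every scale, and this in turn forces $\tau$ to have a light tail. No boundary value problem has to be solved.

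\begin{flushleft}
\textbf{Notation and assumptions}
\end{flushleft}
A domain is a nonempty connected open set, with no assumption on its boundary. Exit times are always assumed to be almost surely finite. We write $\PP_y$ and $\EE_y$ when the process starts at $y$, and $\|\cdot\|$ for the Euclidean operator norm of a matrix. When $\tau$ is fixed, we shorten $R(\tau)$ and $\kappa(\tau)$ to $R$ and $\kappa$. The letters $c$ and $C$ stand for positive constants, not necessarily the same at each occurrence.

\begin{flushleft}
\textbf{Organization of the article}
\end{flushleft}
Section 2 proves the lower bound on the radius by It\^o calculus alone. Section 3 introduces the development, proves the upper bound, and sharpens it for domains of finite volume. Section 4 treats Markovian rough paths. These need not be semimartingales, and a spectral gap takes the place of It\^o's formula.

\section{Times with an exponential moment}

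For $\ell\in(\RR^d)^{\otimes n}$, write $Y^\ell_t=\langle\ell,X^n_{0,t}\rangle$. For $n\ge1$, decompose $\ell=\sum_i\ell_i\otimes e_i$. For $n\ge2$, also decompose $\ell=\sum_{i,j}\ell_{ij}\otimes e_i\otimes e_j$ and put $\ell'=\sum_i\ell_{ii}$. We take $\ell'=0$ if $n=1$. Then
\begin{equation}\label{eq:contractions}
\sum_i|\ell_i|^2=|\ell|^2,\qquad|\ell'|\le\sqrt d\,|\ell|,
\end{equation}
and conversion to It\^o integrals gives
\begin{equation}\label{eq:ito}
dY^\ell_t=\sum_iY^{\ell_i}_t\,dB^i_t+\tfrac12Y^{\ell'}_t\,dt.
\end{equation}
These two facts lead to the following bound.

\begin{thm}\label{th:lower}
For every $d\ge1$ and every random time $\tau$, we have
\begin{align*}
R(\tau)\ge\frac{\sqrt{2\kappa(\tau)}}{d^{1/4}+1}.
\end{align*}
\end{thm}

\begin{proof}
We may assume $\kappa>0$. Let $p=1+d^{1/4}\ge2$, fix $0<\beta<(p-1)\kappa$, and define $x>0$ by
\begin{align*}
x^2=\frac{p}{2\beta}\big(p-1+\sqrt d\big).
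\end{align*}
Let $a_n$ be the supremum, over unit tensors $\ell$ of degree $n$, of the $L^p$ norm of $Y^\ell$ under the probability measure $\beta e^{-\beta t}dt\otimes\PP$. It is finite by Brownian scaling, since iterated integrals have moments of all orders. We have $a_0=1$, and we set $a_{-1}=0$.

Let $n\ge1$, $|\ell|=1$, and let $\sigma$ be a bounded stopping time. It\^o's formula and \eqref{eq:ito} give
\begin{equation}\label{eq:energy}
\begin{split}
&\EE\big[e^{-\beta\sigma}|Y^\ell_\sigma|^p\big]+\EE\int_0^\sigma\beta e^{-\beta t}|Y^\ell_t|^p\,dt\\
&\qquad\le\frac p2\,\EE\int_0^\infty e^{-\beta t}\Big((p-1)|Y^\ell_t|^{p-2}\sum_i|Y^{\ell_i}_t|^2+|Y^\ell_t|^{p-1}|Y^{\ell'}_t|\Big)dt\\
&\qquad\le\frac{p}{2\beta}\Big((p-1)a_n^{p-2}a_{n-1}^2+\sqrt d\,a_n^{p-1}a_{n-2}\Big).
\end{split}
\end{equation}
The last line uses H\"older's inequality, the triangle inequality in $L^{p/2}$, and \eqref{eq:contractions}. Letting $\sigma\to\infty$ and taking the supremum over $\ell$, we get
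\begin{align*}
a_n^2\le\frac{p}{2\beta}\Big((p-1)a_{n-1}^2+\sqrt d\,a_na_{n-2}\Big).
\end{align*}
It follows by induction that $a_n\le x^n$. Indeed, if $n$ were the first index with $a_n>x^n$, then $a_{n-1}^2$ and $a_na_{n-2}$ would both be smaller than $a_n^2/x^2$, and the inequality would read $a_n^2<a_n^2$.

The last line of \eqref{eq:energy} is therefore at most $x^{np}$. Let $Z=\sup_te^{-\beta t/p}|Y^\ell_t|$. Applying \eqref{eq:energy} to the time at which this process reaches the level $v$, truncated at a large constant, we find $\PP(Z>v)\le(x^n/v)^p$. Hence $\|Z\|_{L^r}\le C_rx^n$ for $1<r<p$, with $C_r$ independent of $n$ and $\ell$.

Since $\beta<(p-1)\kappa$, we can take $r$ so close to $p$ that its conjugate exponent satisfies $\beta r'/p<\kappa$. Then
\begin{align*}
\EE|Y^\ell_\tau|\le\|Z\|_{L^r}\,\|e^{\beta\tau/p}\|_{L^{r'}}\le Cx^n.
\end{align*}
So every level is integrable and $|\Phi^n|\le Cx^n$, which gives $R\ge1/x$. As $\beta$ increases to $(p-1)\kappa$, the number $x^2$ tends to $(1+d^{1/4})^2/(2\kappa)$.
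\end{proof}

\section{The development at a random time}

From now on $d\ge2$. We first express the distance travelled by the development in terms of the signature. We then show that this distance grows linearly in time, and compare the two facts.

\subsection{Development onto the hyperbolic space}

We follow the construction in \cite[Sec.~3]{HL10} and \cite[Sec.~3.1]{LX17}. Let
\begin{align*}
\HH^d=\{h\in\RR^{d+1}:h_1^2+\cdots+h_d^2-h_{d+1}^2=-1,\ h_{d+1}>0\}
\end{align*}
be the hyperboloid, with base point $o=(0,\dots,0,1)^T$, and put
\begin{align*}
F(x)=\begin{pmatrix}0&x\\x^T&0\end{pmatrix},\qquad x\in\RR^d.
\end{align*}
For a scale $\lambda$, let $\Gamma_\lambda(s,t)$ solve $d\Gamma=\lambda F(\circ dB_t)\Gamma$, starting from the identity at time $s$. Equivalently,
\begin{equation}\label{eq:series}
\Gamma_\lambda(s,t)=\sum_{n\ge0}\lambda^n\sum_{i_1,\dots,i_n}\langle e_{i_1}\otimes\cdots\otimes e_{i_n},X^n_{s,t}\rangle\,F(e_{i_n})\cdots F(e_{i_1}).
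\end{equation}
This is an entire function of $\lambda$, and $\Gamma_\lambda(s,t)=\Gamma_\lambda(u,t)\Gamma_\lambda(s,u)$ for $s\le u\le t$.

For real $\lambda$, the matrix $\Gamma_\lambda(s,t)$ is an isometry of $\HH^d$. Let $\rho_\lambda(s,t)$ be the hyperbolic distance from $o$ to $\Gamma_\lambda(s,t)o$. We omit the first argument when $s=0$. Up to rotations on both sides, $\Gamma_\lambda$ equals $\exp(\rho_\lambda F(e_1))$, so
\begin{align*}
o^T\Gamma_\lambda o=\cosh\rho_\lambda,\qquad\|\Gamma_\lambda\|=\|\Gamma_\lambda^{-1}\|=e^{\rho_\lambda}.
\end{align*}
In particular, each of $\rho_\lambda(s,u)$, $\rho_\lambda(u,t)$ and $\rho_\lambda(s,t)$ is at most the sum of the other two.

Let $I_n=(\sum_ie_i\otimes e_i)^{\otimes n}$, so that $|I_n|=d^{n/2}$. Since $F(e_i)o=e_i$ and $F(e_j)e_i=\delta_{ij}o$, the series \eqref{eq:series} gives the formula of \cite{HL10,LX17},
\begin{equation}\label{eq:cosh}
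o^T\Gamma_\lambda(t)o=\sum_{n\ge0}\lambda^{2n}\langle I_n,X^{2n}_{0,t}\rangle.
\end{equation}

The terms of this series have no fixed sign, so convergence of their expectations does not by itself make the sum integrable. The shuffle identity closes this gap, by an argument from \cite{CL16}.

\begin{lem}\label{le:moment}
If $0<2d^{1/4}\lambda<R(\tau)$, then $\EE e^{2\rho_\lambda(\tau)}<\infty$.
\end{lem}

\begin{proof}
Choose $r$ with $2d^{1/4}\lambda<r<R$. By \eqref{eq:shuffle},
\begin{align*}
\EE\langle I_n,X^{2n}_{0,\tau}\rangle^2\le\binom{4n}{2n}|I_n|^2|\Phi^{4n}|\le C\,16^nd^nr^{-4n}.
\end{align*}
The $n$-th term of \eqref{eq:cosh} at time $\tau$ thus has $L^2$ norm at most $C(4\sqrt d\,\lambda^2/r^2)^n$, which is summable. So $\cosh\rho_\lambda(\tau)\in L^2$.
\end{proof}

Nothing in this subsection so far is specific to Brownian motion. The construction and the lemma apply to any random geometric rough path. The next example indicates what the development can detect.

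\begin{eg}\label{eg:independent}
Let $\tau$ be independent of $B$ and exponentially distributed with rate $\kappa$. By \eqref{eq:ito}, the odd levels of $\EE X_{0,t}$ vanish and $\EE X^{2n}_{0,t}=(t/2)^nI_n/n!$. Hence $\Phi^{2n}=(2\kappa)^{-n}I_n$, and
\begin{align*}
R=d^{-1/4}\sqrt{2\kappa},\qquad
\sum_{n\ge0}\lambda^{2n}\langle I_n,\Phi^{2n}\rangle=\Big(1-\frac{d\lambda^2}{2\kappa}\Big)^{-1}.
\end{align*}
\end{eg}

Three features of this example guide the general argument.
\begin{enumerate}
\item The single coordinate $\cosh\rho_\lambda$ already detects the radius, since its expectation has a pole at $\lambda=d^{-1/4}R$.
\item The pole occurs when the growth $\EE\cosh\rho_\lambda(t)=e^{d\lambda^2t/2}$ overtakes the decay $\PP(\tau>t)=e^{-\kappa t}$.
\item Growth of the mean will not be enough when $\tau$ depends on the path. In dimension one the mean also grows exponentially, but $\rho_\lambda(t)=\lambda|B_t-B_0|$, and the exit time of a bounded interval has infinite radius. We need a lower bound on $\rho_\lambda$ along each path, and it has to use $d\ge2$.
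\end{enumerate}

Such a bound comes from tracking the direction of the development, as in \cite{LX17}. It is convenient to start from a point on the light cone instead of $o$. The computation is the classical one for a Busemann function of hyperbolic Brownian motion.

\begin{prop}\label{pr:growth}
For every $\lambda>0$, there is a standard real Brownian motion $W$ such that, almost surely,
\begin{equation}\label{eq:growth}
\rho_\lambda(t)\ge\lambda W_t+\frac{d-1}{2}\lambda^2t\qquad\text{for all }t\ge0.
\end{equation}
\end{prop}

\begin{proof}
The vector $y_t=\Gamma_\lambda(t)(e_1+o)$ stays on the forward light cone. So $y_t=b_t(\eta_t,1)^T$ with $b_t>0$ and $\eta_t\in\mathbb{S}^{d-1}$, and
\begin{align*}
b_t=|y_t|/\sqrt2\le\|\Gamma_\lambda(t)\|=e^{\rho_\lambda(t)}.
\end{align*}
We have $\sum_iF(e_i)^2=\operatorname{diag}(1,\dots,1,d)$. In It\^o form, the last coordinate of the equation for $y$ is therefore
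\begin{align*}
db_t=\lambda b_t\,\eta_t\cdot dB_t+\frac{d\lambda^2}{2}b_t\,dt,\qquad b_0=1.
\end{align*}
By L\'evy's theorem, $W_t=\int_0^t\eta_s\cdot dB_s$ is a Brownian motion. The right hand side of \eqref{eq:growth} is exactly $\log b_t$.
\end{proof}

\subsection{Recovering the tail of the random time}

We can now turn a moment of the end point into a tail bound for the time.

\begin{prop}\label{pr:clock}
Let $\lambda,q>0$. If $\EE e^{q\rho_\lambda(\tau)}<\infty$, then
\begin{align*}
\sqrt{2\kappa(\tau)}\ge\lambda\Big(\sqrt{q^2+q(d-1)}-q\Big).
\end{align*}
\end{prop}

\begin{proof}
Let $v>0$ denote the right hand side. It satisfies
\begin{align*}
q\Big(\frac{d-1}{2}\lambda^2-\lambda v\Big)=\frac{v^2}{2}.
\end{align*}
If $\tau>t$ and $W_\tau>-v\tau$, then \eqref{eq:growth} gives $q\rho_\lambda(\tau)>v^2t/2$. Consequently,
\begin{align*}
\PP(\tau>t)\le\PP\big(W_s\le-vs\text{ for some }s>t\big)+\PP\big(q\rho_\lambda(\tau)>v^2t/2\big).
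\end{align*}
On the first event, the positive martingale $\exp(-vW_s-v^2s/2)$ exceeds $e^{v^2t/2}$ at some time. By the maximal inequality, this has probability at most $e^{-v^2t/2}$. By Markov's inequality, the second event has probability at most $Ce^{-v^2t/2}$. Hence $\kappa\ge v^2/2$.
\end{proof}

\begin{thm}\label{th:upper}
For every $d\ge2$ and every random time $\tau$, we have
\begin{align*}
R(\tau)\le\frac{2d^{1/4}}{\sqrt{2d+2}-2}\,\sqrt{2\kappa(\tau)}.
\end{align*}
\end{thm}

\begin{proof}
We may assume $R>0$. By Lemma \ref{le:moment}, Proposition \ref{pr:clock} applies with $q=2$ to every positive $\lambda<R/(2d^{1/4})$. Let $\lambda$ increase to this value.
\end{proof}

The quantity
\begin{align*}
\frac{2\sqrt d}{\sqrt{2d+2}-2}=\frac{\sqrt{2+2/d}+2/\sqrt d}{1-1/d}
\end{align*}
decreases in $d$, and is less than $7$ at $d=2$. Theorems \ref{th:lower} and \ref{th:upper} therefore give \eqref{eq:main}.

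\begin{cor}\label{co:exit}
Let $D\subset\RR^d$ be any domain, $d\ge2$, and let $\tau$ be the exit time of Brownian motion started at $z\in D$. Then $2\kappa(\tau)=\mu(D)$. In particular $R(\tau)<\infty$, and $R(\tau)>0$ if and only if $\mu(D)>0$.
\end{cor}

\begin{proof}
The identity is classical, and we recall the argument. Let $U\ni z$ be a smooth bounded subdomain of $D$, with positive Dirichlet ground state $\phi$. Stopping the martingale $e^{\mu(U)t/2}\phi(B_t)$ on $\partial U$ gives
\begin{align*}
\PP_z(\tau>t)\ge\frac{\phi(z)}{\sup\phi}\,e^{-\mu(U)t/2}.
\end{align*}
Since $\inf_U\mu(U)=\mu(D)<\infty$, we get $2\kappa\le\mu(D)$.

Conversely, the semigroup killed on leaving $D$ has norm $e^{-\mu(D)t/2}$ on $L^2(D)$, and its kernel at time $1$ is dominated by the Gaussian kernel. Applying it to the indicator of the ball of radius $t^2$ about $z$ gives, for $t\ge1$,
\begin{align*}
\PP_z(\tau>t)\le\PP_z(|B_t-z|>t^2)+Ct^de^{-\mu(D)(t-1)/2}.
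\end{align*}
The first term is at most $Ce^{-t^3/4}$, so $2\kappa\ge\mu(D)$. The other claims follow from \eqref{eq:main}.
\end{proof}

\subsection{Domains of finite volume}

As $d\to\infty$, the ratio of the bounds in Theorems \ref{th:upper} and \ref{th:lower} tends to $\sqrt2$. For exit times we can remove this loss, by replacing Lemma \ref{le:moment} with analytic continuation in $\lambda$ along the real axis. Steps 2 and 3 below are matrix versions of the gauge theorem for Schr\"odinger operators (see \cite{CZ95}).

\begin{thm}\label{th:volume}
Let $D\subset\RR^d$, $d\ge2$, be a domain of finite volume, and let $\tau$ be the exit time of Brownian motion started at $z\in D$. Then
\begin{align*}
\frac{\sqrt{\mu(D)}}{d^{1/4}+1}\le R(\tau)\le\frac{\sqrt{\mu(D)}}{d^{1/4}-d^{-1/4}}.
\end{align*}
\end{thm}

\begin{proof}
Only the upper bound is left to prove. For $\lambda\in\mathbb{C}$ and $y\in D$, set
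\begin{align*}
m_\lambda(y,T)=\EE_y\big[\|\Gamma_\lambda(T)\|;\tau>T\big].
\end{align*}
We call $\lambda$ \textit{subcritical} for $D$ if $\sup_ym_\lambda(y,T)<1$ for some $T>0$. The law of $\Gamma_\lambda$ does not depend on the starting point. By the usual estimates for linear stochastic equations, $\sup_{t\le T}\|\Gamma_\lambda(t)\|$ is bounded in $L^2$, locally uniformly in $\lambda$. We will also use that the density of $B_1$ is at most $1$. We proceed in four steps.

\step{1} We show that the subcritical set is open and contains $0$, and that
\begin{align*}
f(\lambda)=\EE_z\big[o^T\Gamma_\lambda(\tau)o\big]
\end{align*}
is holomorphic on it.

It contains $0$ because $\PP_y(\tau>T)\le\vol(D)T^{-d/2}$. The map $\lambda\mapsto\Gamma_\lambda(T)$ is continuous in $L^1$, by pathwise continuity and the $L^2$ bound. So a bound $\sup_ym_\lambda(y,T)\le\delta<1$ persists near any subcritical point, after increasing $\delta$ slightly. On such a neighbourhood, the Markov property gives
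\begin{equation}\label{eq:geometric}
\sup_y\EE_y\|\Gamma_\lambda(\tau)\|\le\sum_{k\ge0}\delta^k\,\EE\sup_{t\le T}\|\Gamma_\lambda(t)\|\le C.
\end{equation}
Since $\Gamma_\lambda(\tau)$ is entire in $\lambda$, the theorems of Fubini and Morera show that $f$ is holomorphic. Note that \eqref{eq:geometric} does not require $D$ to be connected.

\step{2} Fix a real $\lambda$, write $\rho=\rho_\lambda$, and let $u(y)=\EE_ye^{\rho(\tau)}\ge1$. We claim that if $u(z)<\infty$, then $u$ is bounded on $D$.

The triangle inequality and the Markov property give
\begin{align*}
u(z)\ge\EE_z\big[e^{-\rho(1)}u(B_1);\tau>1\big].
\end{align*}
The killed Brownian motion has a strictly positive density on the connected set $D$, so $u$ is finite almost everywhere. For any $\epsilon>0$, we can thus find a nonempty compact set $K\subset D$ such that $\vol(D\setminus K)<\epsilon$ and $\sup_Ku<\infty$. Let $\sigma$ be the exit time of $D\setminus K$. Then
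\begin{align*}
\EE_y\big[e^{\rho(1)};\sigma>1\big]\le\big(\EE e^{2\rho(1)}\big)^{1/2}\epsilon^{1/2}.
\end{align*}
For small $\epsilon$, this makes $\lambda$ subcritical for $D\setminus K$, and $\EE_ye^{\rho(\sigma)}$ is bounded in $y$ by \eqref{eq:geometric}. At time $\sigma$ the path is in $K$ or on $\partial D$. The strong Markov property gives $u(y)\le(\sup_Ku)\,\EE_ye^{\rho(\sigma)}$ for $y\in D\setminus K$, which proves the claim.

\step{3} Next we show that if $u\le M$ on $D$, then $\lambda$ is subcritical.

By Jensen's inequality, $\EE_ye^{-\rho(\tau)}\ge1/M$ for all $y\in D$. On $\{\tau>T\}$ we have $\rho(\tau)\ge\rho(T)-\rho(T,\tau)$. Conditioning at time $T$, we obtain
\begin{align*}
m_\lambda(y,T)\le M\,\EE_y\big[e^{\rho(\tau)};\tau>T\big].
\end{align*}
The right hand side is at most $M^2$, and tends to $0$ for each $y$ as $T\to\infty$. Conditioning at time $1$ and using the Cauchy--Schwarz inequality,
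\begin{align*}
\sup_ym_\lambda(y,T+1)\le\big(\EE e^{2\rho(1)}\big)^{1/2}\Big(\int_Dm_\lambda(y',T)^2\,dy'\Big)^{1/2}.
\end{align*}
Since $D$ has finite volume, this tends to $0$ by dominated convergence.

\step{4} By Step 1, \eqref{eq:cosh} and Cauchy's formula, the Taylor series of $f$ at $0$ is
\begin{align*}
g(\lambda)=\sum_{n\ge0}\lambda^{2n}\langle I_n,\Phi^{2n}\rangle.
\end{align*}
As $|I_n|=d^{n/2}$, this series converges for $|\lambda|<r:=d^{-1/4}R$.

Let $[0,\lambda_*)$ be the longest interval of subcritical points starting at $0$, and suppose that $\lambda_*<r$. Both $f$ and $g$ are real analytic on this interval, so they agree there. By Fatou's lemma,
\begin{align*}
\EE_z\cosh\rho_{\lambda_*}(\tau)\le\lim_{\lambda\uparrow\lambda_*}g(\lambda)<\infty.
\end{align*}
Steps 2 and 3 then show that $\lambda_*$ is subcritical. The subcritical set is open, so this contradicts the choice of $\lambda_*$.

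Hence $\lambda_*\ge r$, and $\EE_ze^{\rho_\lambda(\tau)}<\infty$ for every $0<\lambda<r$ by \eqref{eq:geometric}. Proposition \ref{pr:clock} with $q=1$ and Corollary \ref{co:exit} now give $\sqrt{\mu(D)}\ge r(\sqrt d-1)$, which is the upper bound.
\end{proof}

Theorem \ref{th:volume} implies \eqref{eq:main_domain}. In particular, $R\sim d^{-1/4}\sqrt{\mu(D)}$ as $d\to\infty$, uniformly over all domains of finite volume and all starting points. This is the asymptotic form of the exact value in Example \ref{eg:independent}. We do not know whether the Markov structure is needed for it.

\begin{question}
Does $d^{1/4}R(\tau)/\sqrt{2\kappa(\tau)}$ tend to $1$ as $d\to\infty$, uniformly over all random times with $0<\kappa(\tau)<\infty$?
\end{question}

\section{Markovian rough paths}

Let $G$ be the free nilpotent group of step $N\ge2$ over $\RR^d$, where $d\ge2$. We write $m$ for its Haar measure, $\dist$ for its Carnot--Carath\'eodory distance, $\delta_s$ for its dilations, and $U_1,\dots,U_d$ for the generating left invariant vector fields. A ball of radius $r$ has measure $Cr^Q$, where $Q$ is the homogeneous dimension.

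Let $a$ be a measurable function from $G$ to the symmetric $d\times d$ matrices, with eigenvalues in $[\Lambda^{-1},\Lambda]$. The \textit{Markovian rough path} $\bX$ is the diffusion associated with the Dirichlet form
\begin{align*}
\frac12\int_G\sum_{i,j}a^{ij}\,U_if\,U_jf\,dm.
\end{align*}
This class contains the canonical lifts of uniformly elliptic diffusions in divergence form on $\RR^d$. We use the following results of Friz and Victoir (\cite{FV08}, \cite[Ch.~16]{FV10}). Here and throughout this section, constants depend only on $d$, $N$ and $\Lambda$, unless they involve a given random time.

\begin{enumerate}
\item[(M1)] The process is a conservative, continuous strong Markov process. Its transition density satisfies
\begin{align*}
ct^{-Q/2}e^{-C\dist(x,y)^2/t}\le p_t(x,y)\le Ct^{-Q/2}e^{-c\dist(x,y)^2/t}.
\end{align*}
\item[(M2)] Its $\frac25$-H\"older norm $\|\bX\|$ on $[0,1]$ satisfies $\EE_x\exp(c\|\bX\|^2)\le C$, and its paths are geometric rough paths.
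\item[(M3)] If $a_k\to a$ almost everywhere, with the same $\Lambda$, then the corresponding processes started at $x$ converge in law in the H\"older rough path topology on compact intervals.
\item[(M4)] For $s>0$, the process $t\mapsto\delta_s\bX_{t/s^2}$ is a Markovian rough path with the same $\Lambda$.
\end{enumerate}

By Lyons' extension theorem, $\bX$ has a signature $X$, which satisfies
\begin{equation}\label{eq:factorial}
|X^n_{s,t}|\le\frac{\big(C\|\bX\|(t-s)^{2/5}\big)^n}{(2n/5)!},\qquad0\le s\le t\le1.
\end{equation}
We define $R(\tau)$, $\Gamma_\lambda$ and $\rho_\lambda$ from this signature as before.

\begin{thm}\label{th:markov}
There are $c,C>0$, depending only on $d$, $N$ and $\Lambda$, such that for every starting point and every random time $\tau$,
\begin{align*}
c\sqrt{\kappa(\tau)}\le R(\tau)\le C\sqrt{\kappa(\tau)}.
\end{align*}
If $\tau$ is the exit time of an open subset of $G$ containing the starting point, then $R(\tau)<\infty$.
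\end{thm}

Because of (M4), it will be enough to develop the path at scale $1$, and we write $\Gamma=\Gamma_1$ and $\rho=\rho_1$. We need an upper and a lower bound on the growth of $\rho$. The upper bound uses successive stopping times, in the manner of \cite{CL16,CO17}. Set
\begin{align*}
S(s,t)=\sum_{n\ge0}d^{n/2}|X^n_{s,t}|.
\end{align*}
Chen's identity gives $S(s,t)\le S(s,u)S(u,t)$, and \eqref{eq:series} gives $e^{\rho(s,t)}\le S(s,t)$.

\begin{lem}\label{le:markov_upper}
There is $A>0$ such that $\EE_x\sup_{t\ge0}e^{-At}S(0,t)^2\le8$ for all $x$.
\end{lem}

\begin{proof}
Let $\sigma_0=0$, and let $\sigma_{k+1}$ be the first time $t>\sigma_k$ at which $S(\sigma_k,t)=2$. By (M2) and \eqref{eq:factorial}, $\PP_x(\sigma_1\le s)\to0$ as $s\to0$, uniformly in $x$ and $a$. We can therefore choose $A$ with $\EE_xe^{-A\sigma_1}\le1/8$ for all $x$ and $a$. The strong Markov property gives $\EE_xe^{-A\sigma_k}\le8^{-k}$. Since $S(0,t)\le2^{k+1}$ on $[\sigma_k,\sigma_{k+1})$, the expectation in the statement is at most $\sum_k4^{k+1}8^{-k}=8$.
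\end{proof}

The lower bound replaces Proposition \ref{pr:growth}. Its first step adapts the divergence proof of McKean's spectral bound \cite{McK70} to the pair formed by the path and its development.

\begin{prop}\label{pr:markov_growth}
There are $\epsilon,C>0$ such that, for all $x\in G$ and $t\ge0$,
\begin{align*}
\PP_x\big(\rho(t)<\epsilon t\big)\le Ce^{-\epsilon t}.
\end{align*}
\end{prop}

\begin{proof}
The event is open in the rough path topology. By mollification and (M3), it suffices to treat smooth $a$, with constants that do not depend on its derivatives.

For smooth $a$, the first level of $\bX$ is a semimartingale with covariation $a^{ij}dt$ and drift $\frac12\sum_jU_ja^{ij}$, and $X$ is its Stratonovich signature. Let $K_i$ be the vector field $h\mapsto F(e_i)h$ on $\HH^d$. For $h\in\HH^d$, It\^o's formula shows that $(\bX_t,\Gamma(t)h)$ is a non-explosive diffusion on $G\times\HH^d$, with generator
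\begin{align*}
L=\frac12\sum_{i,j}V_i\,a^{ij}V_j,\qquad V_i=U_i+K_i.
\end{align*}
The $K_i$ generate isometries, so each $V_i$ preserves the measure $m\otimes\vol$. Norms and inner products below refer to this measure.

\step{1} We show that $L$ has a spectral gap. If $h=(\eta\sinh r,\cosh r)^T$ with $|\eta|=1$, let $w(h)=\eta\tanh r$, so that $w_i=h_i/h_{d+1}$. Then $w$ is smooth, $|w|<1$, and $V_iw_i=1-w_i^2$. In particular, $\sum_iV_iw_i\ge d-1$. For real $f\in\mathcal{C}_c^\infty$, integration by parts gives
\begin{align*}
(d-1)\|f\|_2^2\le\int f^2\sum_iV_iw_i=-2\int f\sum_iw_iV_if\le2\|f\|_2\Big(\sum_i\|V_if\|_2^2\Big)^{1/2}.
\end{align*}
By ellipticity,
\begin{equation}\label{eq:gap}
\langle-Lf,f\rangle\ge\beta\|f\|_2^2,\qquad\beta=\frac{(d-1)^2}{8\Lambda}.
\end{equation}

\step{2} We deduce that the transition semigroup $P_t$ of the pair satisfies
\begin{equation}\label{eq:semigroup}
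\langle f,P_tg\rangle\le e^{-\beta t}\|f\|_2\|g\|_2
\end{equation}
for nonnegative $f,g\in\mathcal{C}_c$.

Let $\Delta$ be the Laplacian for the product of a left invariant Riemannian metric on $G$ and the hyperbolic metric. For $\delta>0$, the operator $L+\delta\Delta$ is elliptic and symmetric, and still satisfies \eqref{eq:gap}. It is a weighted Laplacian, so the semigroup of its minimal diffusion is generated by its Friedrichs extension (see \cite{Gri99}). This semigroup therefore satisfies \eqref{eq:semigroup}.

The coefficients are smooth and the $L$-diffusion does not explode. By continuous dependence for stochastic differential equations, these semigroups applied to $g$ converge pointwise to $P_tg$ as $\delta\to0$. Fatou's lemma gives \eqref{eq:semigroup}. By monotone convergence, it extends to indicators of bounded open sets.

\step{3} Let $G_r$ and $H_r$ be the open balls of radius $r$ about $x\in G$ and $o\in\HH^d$. We have $\vol(H_r)\le Ce^{(d-1)r}$. Put $\epsilon_0=\beta/(2(d-1))$, and let $t\ge1$. If $h\in H_1$ and $\rho(t)<2\epsilon_0t$, then $\Gamma(t)h\in H_{2\epsilon_0t+1}$. Applying \eqref{eq:semigroup} to the indicators of $G_t\times H_1$ and $G_{2t}\times H_{2\epsilon_0t+1}$, we get
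\begin{equation}\label{eq:averaged}
\int_{G_t}\PP_y\big(\rho(t)<2\epsilon_0t,\ \bX_t\in G_{2t}\big)\,m(dy)\le Ct^Qe^{-\beta t/2}.
\end{equation}

Now start the process at $x$. By Lemma \ref{le:markov_upper} and (M1), each of the events
\begin{align*}
\{\rho(1)\ge\epsilon_0t\},\qquad\{\bX_1\notin G_t\},\qquad\{\bX_{t+1}\notin G_{2t}\}
\end{align*}
has probability at most $Ce^{-ct}$. Outside these events, $\rho(t+1)<\epsilon_0t$ implies $\rho(1,t+1)<2\epsilon_0t$. The Markov property at time $1$, the bound $p_1\le C$ and \eqref{eq:averaged} then give
\begin{align*}
\PP_x\big(\rho(t+1)<\epsilon_0t\big)\le Ce^{-ct},\qquad t\ge1.
\end{align*}
The proposition follows with $\epsilon=\min(c,\epsilon_0/2)$, after enlarging $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:markov}]
If $\kappa>A$, then Lemma \ref{le:markov_upper} and the Cauchy--Schwarz inequality give $\EE S(0,\tau)<\infty$. Thus
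\begin{equation}\label{eq:implication1}
\kappa>A\quad\Longrightarrow\quad R\ge1.
\end{equation}

Suppose instead that $R>2d^{1/4}$. Then $\EE e^{2\rho(\tau)}<\infty$ by Lemma \ref{le:moment}. If $k\le\tau<k+1$ for an integer $k$, the triangle inequality shows that at least one of the following holds:
\begin{align*}
\rho(k)<\epsilon k,\qquad\sup_{0\le s\le1}\rho(k,k+s)\ge\frac{\epsilon k}{2},\qquad\rho(\tau)\ge\frac{\epsilon k}{2}.
\end{align*}
Each has probability at most $Ce^{-\epsilon k}$. For the first this is Proposition \ref{pr:markov_growth}, for the second it follows from Lemma \ref{le:markov_upper} and the Markov property, and for the third from Markov's inequality. Thus
\begin{equation}\label{eq:implication2}
R>2d^{1/4}\quad\Longrightarrow\quad\kappa\ge\epsilon.
\end{equation}

Passing to the process in (M4) and the time $s^2\tau$ replaces $(R,\kappa)$ by $(R/s,\kappa/s^2)$, and leaves $A$ and $\epsilon$ unchanged. Applying \eqref{eq:implication1} and \eqref{eq:implication2} for every $s>0$, we obtain
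\begin{align*}
\sqrt{\kappa/A}\le R\le2d^{1/4}\sqrt{\kappa/\epsilon}.
\end{align*}

Finally, let $\tau$ be the exit time of an open set containing the starting point $x$. By (M1), there is $c>0$ such that $\PP_y(\bX_s\in G_{\sqrt s})\ge c$ for all $s>0$ and $y\in G_{\sqrt s}$. By (M2), we can fix $s$ so small that $\PP_y(\tau\le s)\le c/2$ for all these $y$. The Markov property then gives $\PP_x(\tau>ks)\ge(c/2)^k$ for every $k$. So $\kappa$ is finite, and hence so is $R$.
\end{proof}

\end{document}
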